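\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\inn}[1]{\langle #1\rangle}

\begin{document}
\title{Noncommutative manifolds as spectral metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Connes' axioms for a noncommutative manifold imply Rieffel's metric condition. As soon as the only elements of the algebra commuting with the Dirac operator are the scalars, the spectral distance induces the weak-$*$-topology on the state space, and the triple is even a matrix spectral metric space. Under strong regularity, the metric dimension agrees with the spectral dimension. We also introduce a class of unbounded Kasparov modules which is closed under internal products and produces new matrix spectral metric spaces from old ones. It contains all associated bundles with a connected noncommutative manifold as fibre.
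\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Connes observed in \cite{Con89} that a unital spectral triple $(\A,H,D)$ determines an extended metric on the state space,
\[
\rho(\varphi,\psi)=\sup\big\{|\varphi(a)-\psi(a)| \mid a\in\A,\ \|[D,a]\|\le 1\big\}.
\]
Rieffel singled out the case where $\rho$ induces the weak-$*$-topology, \cite{Rie98}. The triple is then called a spectral metric space. This property underlies the theory of quantum Gromov--Hausdorff convergence. It has been established one family at a time, for instance for noncommutative tori, theta deformations, hyperbolic and nilpotent groups and the Podle\'s sphere, \cite{Rie98,Li05,OzRi05,ChRi17,AgKa18}. It can fail even for word lengths on groups, \cite{Kli26}.

Kaad asked whether spectral metric spaces are stable under external products, \cite{Kaa24}. He proved this for \emph{matrix} spectral metric spaces, which admit finite dimensional approximations working for all matrix sizes at once. He presented the result as a first step towards a bivariant theory based on the internal Kasparov product. Austad and Kyed have since shown that the matrix condition is strictly stronger than Rieffel's, \cite{AuKy26}.

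The geometric spectral triples are described by the axioms of \cite{Con96}, and none of these axioms mentions the state space. This leads to a basic question:

\medskip
\emph{Is a noncommutative manifold automatically a spectral metric space?}
\medskip

For commutative algebras one can appeal to the reconstruction theorem, \cite{Con13}. We are not aware of any earlier general result in the noncommutative case. We show that the obvious obstruction is the only one.

\begin{thm}\label{t:A}
For a unital spectral triple $(\A,H,D)$ satisfying Connes' axioms, the following conditions are equivalent:
\begin{enumerate}
\item the only elements of $\A$ commuting with $D$ are the scalars;
\item $(\A,H,D)$ is a spectral metric space;
\item $(\A,H,D)$ is a matrix spectral metric space.
\end{enumerate}
\end{thm}

The axioms we need are listed in Subsection \ref{ss:axioms}; orientability and Poincar\'e duality play no role. Together with \cite[Theorem 4.2]{AuKy26}, the theorem answers Kaad's question affirmatively whenever one factor is a noncommutative manifold. It also confirms the expectation from \cite{Kaa24} that theta deformations are matrix spectral metric spaces.

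Our approximations have nearly optimal size. Let $N(\La)$ be the number of eigenvalues of $D$ in $[-\La,\La]$, and let $R(\ep)$ be the least rank of a matricial $\ep$-approximation. The growth exponent of $R$ is a matricial version of Kerr's metric dimension, \cite{Ker03}.

\begin{thm}\label{t:B}
Suppose that the conditions of Theorem \ref{t:A} hold and that the triple is strongly regular. For each $\eta\in(0,1)$ there are $c,C>0$ such that
\[
c\,N(c\,\ep^{-1+\eta})\le R(\ep)\le C\,N\big(C\ep^{-1}\log(1/\ep)\big)
\]
for all small $\ep$. In particular, the metric dimension equals the spectral dimension:
\[
\limsup_{\ep\to0}\frac{\log R(\ep)}{\log(1/\ep)}=\limsup_{\La\to\infty}\frac{\log N(\La)}{\log\La}.
\]
\end{thm}

Finally, we turn to the bivariant programme. In Section \ref{s:kas} we define \emph{metric} unbounded Kasparov modules and prove the following.

\begin{thm}\label{t:C}
Products of metric Kasparov modules are metric. A connected spectral triple is metric if and only if it is a matrix spectral metric space. Every bundle associated with a free action of a compact group, with a connected noncommutative manifold as fibre, defines a metric Kasparov module.
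\end{thm}

Thus a connected product of such a bundle with an arbitrary matrix spectral metric space is again a matrix spectral metric space. The theorem concerns products which are already given, in the sense of Definition \ref{d:prod}; we do not address their existence. Related results for crossed products and circle bundles are in \cite{AKK25,Kaa}.

Let us describe the method and its sources. The closed graph theorem turns the finiteness axiom into a Sobolev estimate, as in \cite{Con13}. The first order condition provides a heat semigroup on $\A''$, and Nash's argument \cite{Nas58} shows that it is ultracontractive. Junge and Mei obtained quantum metrics from such semigroups by means of Riesz transforms under a curvature assumption, \cite{JuMe10}, and completely bounded estimates for noncommutative tori appear in \cite{JRZ18}. The axioms provide no evident curvature bound. We replace it by a matricial version of the entropy method which Nash used to bound the displacement of a diffusion. The use of logarithmic means comes from \cite{CaMa17}, and the control of matrix-valued entropies by the completely positive order follows \cite{GJL20}.

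\subsection{Standing conventions}
Linear maps are applied entrywise to matrices without change of notation. The letter $s$ denotes a matrix size, and the constants $c,C>0$, which may change from line to line, never depend on $s$. Inner products are linear in the second variable. We abbreviate ``unital completely positive'' to ``ucp''.

\section{Preliminaries}

\subsection{Matrix spectral metric spaces}
Let $(\A,H,D)$ be a unital spectral triple and let $A$ be the norm closure of $\A$. We write $d(a)$ for the closure of $[D,a]$ and put $L(x)=\|d(x)\|$ for $x\in M_s(\A)$. Let $P_\La$ be the spectral projection of $D$ for $[-\La,\La]$, so that $N(\La)$ is its rank. We put
\[
\|\xi\|_{(k)}=\|(1+|D|)^k\xi\|,\qquad H^\infty=\bigcap_k\dom(|D|^k).
\]

\begin{dfn}[\cite{Kaa24}]
A \emph{matricial $\ep$-approximation} is a pair of maps $\iota,\Phi$ from $\A$ to an operator system, where $\iota$ is a unital complete isometry, $\Phi$ is ucp of finite rank, and
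\[
\|\iota(x)-\Phi(x)\|\le\ep L(x)\qquad\text{for all } s \text{ and } x\in M_s(\A).
\]
Its \emph{rank} is the rank of $\Phi$. The triple is a \emph{matrix spectral metric space} when such approximations exist for all $\ep>0$ and $\operatorname{dist}(x,M_s(\CC))\le CL(x)$ for all $s$ and $x\in M_s(\A)$.
\end{dfn}

A matrix spectral metric space is a spectral metric space. In a spectral metric space, $L$ vanishes only on the scalars and $\{a\in\A\mid \|a\|\le 1,\ L(a)\le1\}$ is totally bounded. See \cite{Rie98,Kaa24}.

We call a triple \emph{connected} when the only operators in $\A''$ which preserve $\dom(D)$ and commute with $D$ are the scalars.

\subsection{Noncommutative manifolds}\label{ss:axioms}
We use the following conditions.
\begin{itemize}
\item[(D)] \emph{Dimension.} There is a $p$ such that $N(\La)\le C\La^p$ for $\La\ge1$.
\item[(F)] \emph{Finiteness and absolute continuity.} There are a von Neumann algebra $\mathcal M_0$ with a faithful normal finite trace $\tau$, a weakly dense unital $*$-subalgebra $\mathcal C$, a projection $q\in M_n(\mathcal C)$, and an identification $H=qL^2(\mathcal M_0,\tau)^n$ under which $H^\infty=q\,\mathcal C^n$.
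\item[(O)] \emph{First order.} Both $\A$ and $d(\A)$ commute with the right action of $\mathcal C$.
\item[(R)] \emph{Reality.} The algebra $\A$ is inverse closed in $A$ and is identified with $\mathcal C$ by an isometric $*$-isomorphism. The right action is given by $\xi a=Ja^*J^{-1}\xi$ for an antiunitary $J$ with $JD=\pm DJ$.
\end{itemize}

These four conditions follow from the axioms of \cite{Con96}, where as usual $\A$ is a pre-$C^*$-algebra, see \cite[Section 10.5]{GVF01}. Indeed, there $H^\infty$ is a finitely generated projective Hermitian left $\A$-module. The scalar product is obtained by applying the Dixmier trace $\tau(a)=\operatorname{Tr}_\omega(a(1+|D|)^{-p})$, which is a bounded trace on $\A$. The real structure turns this left module into a right module. We let $\mathcal M_0$ be the von Neumann algebra of the GNS representation of $\tau$. The map $\A\to\mathcal M_0$ is isometric because the right action on $H$ is isometric and factors through it.

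From strong regularity in the sense of \cite{Con13} we only need the following consequence.
\begin{itemize}
\item[(S)] The algebra $\A$ preserves $H^\infty$, and every endomorphism of the right module $H^\infty$ is bounded for each of the norms $\|\cdot\|_{(k)}$.
\end{itemize}

\subsection{Heat semigroups}\label{ss:heat}
Let $\mathcal N$ be a von Neumann algebra with a faithful normal tracial state $\omega$. Let $\A\subseteq\mathcal N$ be a unital $*$-subalgebra with weak closure $\mathcal M$. Consider a derivation $d:\A\to\mathcal N$ with $d(a^*)=-d(a)^*$ which is closable as an operator from $L^2(\mathcal M)$ to $L^2(\mathcal N)$. Denote the closure again by $d$ and put
\[
\Delta=d^*d,\qquad T_t=e^{-t\Delta}.
\]
By \cite{Sau90,DaLi92,CiSa03}, each $T_t$ restricts to a normal trace preserving ucp map on $\mathcal M$, and $\dom(d)\cap\mathcal M$ is a $*$-algebra on which $d$ is a derivation. In particular, $T_t$ is contractive for $\|\cdot\|_1$.

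We equip $M_s(\mathcal N)$ with the trace $\tr=\operatorname{Tr}\otimes\omega$. Let $\rho\in M_s(\dom(d)\cap\mathcal M)$ be selfadjoint, and let $l_\rho,r_\rho$ denote left and right multiplication by $\rho$. If $f$ is $C^1$ on an interval containing the spectrum of $\rho$, then $f(\rho)$ lies in the domain of $d$ and
\begin{equation}\label{eq:chain}
d(f(\rho))=f^{[1]}(l_\rho,r_\rho)\,d(\rho),\qquad f^{[1]}(u,v)=\frac{f(u)-f(v)}{u-v}.
\end{equation}
For polynomials this is the Leibniz rule, and the general case follows because $d$ is closed.

\section{Finite dimensional approximation by heat flow}\label{s:heat}
In this section we work in the setting of Subsection \ref{ss:heat}, with $L(x)=\|d(x)\|$. We assume that $L^2(\mathcal M)$ has an orthonormal basis of selfadjoint elements $e_0=1,e_1,\ldots$ of $\mathcal M$, with $\Delta e_j=\lambda_je_j$ and $\lambda_j$ increasing, such that
\[
K_t:=\sum_je^{-t\lambda_j}\|e_j\|^2<\infty\qquad\text{for all }t>0 .
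\]
Then $T_t(a)=\sum_je^{-t\lambda_j}\omega(e_ja)e_j$, with convergence in norm. We regard $\omega$ as a map into $\CC1\subseteq\mathcal M$.

\begin{lemma}\label{l:dom}
For $e=e^*\in\mathcal M$, the map $a\mapsto\|e\|^2\omega(a)-\omega(ea)e$ is completely positive. Consequently, $K_t\,\omega-T_t$ is completely positive.
\end{lemma}
\begin{proof}
With $r=\|e\|$, the map equals
\[
a\mapsto\tfrac12\,\omega\big((r+e)a\big)(r-e)+\tfrac12\,\omega\big((r-e)a\big)(r+e).
\]
Each term is a positive functional times a positive operator. The second claim follows by summing over $j$.
\end{proof}

\begin{lemma}\label{l:fisher}
Let $\rho\in M_s(\dom(d)\cap\mathcal M)$ be positive and invertible with $\tr(\rho)=1$, and put $I(\rho)=\inn{d(\rho),d(\log\rho)}$. Then
\[
|\inn{d(\rho),d(x)}|\le I(\rho)^{1/2}L(x)\qquad\text{for all }x\in M_s(\A).
\]
\end{lemma}
\begin{proof}
Let $\Theta$ be the logarithmic mean of $l_\rho$ and $r_\rho$. By \eqref{eq:chain} we have $d(\log\rho)=\Theta^{-1}d(\rho)$, so the Cauchy--Schwarz inequality gives
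\[
|\inn{d(\rho),d(x)}|^2\le I(\rho)\,\inn{d(x),\Theta\,d(x)}.
\]
Since $\Theta\le(l_\rho+r_\rho)/2$, the last factor is at most
\[
\tfrac12\tr\big(\rho\,d(x)d(x)^*+\rho\,d(x)^*d(x)\big)\le L(x)^2.\qedhere
\]
\end{proof}

The next estimate is the key to our results. The entropy of a matrix-valued density depends on the matrix size, but its variation along the heat flow is bounded independently of it.

\begin{prop}\label{p:entropy}
For $0<t<t'$ and $x\in M_s(\A)$ we have
\[
\|T_t(x)-T_{t'}(x)\|\le\sqrt{(t'-t)\log K_t}\;L(x).
\]
\end{prop}
\begin{proof}
Replacing $x$ by $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$, we may assume that $x$ is selfadjoint. It then suffices to estimate $|\tr(\rho\,(T_t(x)-T_{t'}(x)))|$ for positive invertible $\rho\in M_s(\mathcal M)$ with $\tr(\rho)=1$. Put
\[
\rho_u=T_u(\rho),\qquad h(u)=\tr(\rho_u\log\rho_u),\qquad\sigma=\omega(\rho)\in M_s(\CC).
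\]
The spectra of all the $\rho_u$ lie in one compact interval in $(0,\infty)$. On this interval the function $f(r)=r\log r$ has bounded second derivative, so Klein's inequality gives
\[
\big|\tr\big(f(\rho_v)-f(\rho_u)-f'(\rho_u)(\rho_v-\rho_u)\big)\big|\le\|f''\|_\infty\|\rho_v-\rho_u\|_2^2.
\]
The path $u\mapsto\rho_u$ is smooth in $L^2$ for $u>0$. Hence $h$ is $C^1$ and
\[
h'(u)=-\inn{\Delta\rho_u,\log\rho_u+1}=-I(\rho_u).
\]

Since $\omega(\rho_u)=\sigma$, we have $\tr(\rho_u\log\sigma)=\operatorname{Tr}(\sigma\log\sigma)$ for all $u$. Positivity of relative entropy therefore gives $h(t')\ge\operatorname{Tr}(\sigma\log\sigma)$. By Lemma \ref{l:dom} we have $\rho_t\le K_t\sigma$, and operator monotonicity of the logarithm gives $h(t)\le\log K_t+\operatorname{Tr}(\sigma\log\sigma)$. Thus
\[
\int_t^{t'}I(\rho_u)\,du=h(t)-h(t')\le\log K_t.
\]
The semigroup is symmetric, so Lemma \ref{l:fisher} yields
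\[
\big|\tr\big(\rho\,(T_t(x)-T_{t'}(x))\big)\big|=\Big|\int_t^{t'}\inn{d(\rho_u),d(x)}\,du\Big|\le L(x)\int_t^{t'}I(\rho_u)^{1/2}\,du .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{thm}\label{t:heat}
Suppose that $\ker\Delta=\CC$ and that $K_t\le Ct^{-\nu}$ for some $\nu$ and all $t\le1$. Then $\|x-\omega(x)\|\le CL(x)$ for all $x\in M_s(\A)$. Moreover, for all small $\ep$ there is a matricial $\ep$-approximation whose rank is at most the number of $j$ with $\lambda_j\le C\ep^{-2}\log^2(1/\ep)$.
\end{thm}
\begin{proof}
We have $T_t(x)\to x$ weakly as $t\to0$. Summing Proposition \ref{p:entropy} over the intervals $[2^{-k}t,2^{1-k}t]$, $k\ge1$, gives
\begin{equation}\label{eq:jackson}
\|x-T_t(x)\|\le C\sqrt{t\log(2/t)}\,L(x),\qquad t\le1.
\end{equation}
For $k\ge1$ we have $\log K_k\le K_k-1\le e^{-(k-1)\lambda_1}K_1$, where $\lambda_1>0$. Also $T_k(x)\to\omega(x)$. Summing over the intervals $[k,k+1]$ gives $\|T_1(x)-\omega(x)\|\le CL(x)$, and the first claim follows.

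For $t\le1$ and $\lambda>0$ put
\[
Q(a)=\sum_{\lambda_j>\lambda}e^{-t\lambda_j}\omega(e_ja)e_j,\qquad
\delta=\sum_{\lambda_j>\lambda}e^{-t\lambda_j}\|e_j\|^2\le e^{-t\lambda/2}K_{t/2}.
\]
By Lemma \ref{l:dom}, the map $\delta\omega-Q$ is completely positive, and it sends $1$ to $\delta$. Therefore
\[
\Phi=(1+\delta)^{-1}(T_t-Q+\delta\omega)
\]
is ucp, with image in the span of the $e_j$ with $\lambda_j\le\lambda$. The difference
\[
T_t-\Phi=(1+\delta)^{-1}\big(\delta T_t-(\delta\omega-Q)\big)
\]
vanishes on scalars and has completely bounded norm at most $2\delta$. By the first claim, $\|T_t(x)-\Phi(x)\|\le C\delta L(x)$.

Take $\lambda=Ct^{-1}\log(2/t)$ with $C$ so large that $\delta\le t$, and take $t=c\,\ep^2/\log(1/\ep)$ with $c$ small. By \eqref{eq:jackson}, the inclusion $\A\to\mathcal M$ together with $\Phi$ is the desired approximation.
\end{proof}

\section{The metric of a noncommutative manifold}\label{s:man}
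We now fix a unital spectral triple satisfying (D), (F) and (O).

The commutant of the right action is $\mathcal N=qM_n(\mathcal M_0)q$. By (O), it contains $\mathcal M=\A''$ and $d(\A)$. After rescaling $\tau$, the restriction $\omega$ of $\operatorname{Tr}\otimes\tau$ to $\mathcal N$ is a state. Vectors in $H$ are columns over $L^2(\mathcal M_0)$, and we write $\|\xi\|_\infty$ and $\|\xi\|_1$ for their operator norm and trace norm.

Let $\xi_1,\ldots,\xi_n\in H^\infty$ be the columns of $q$. The columns of $x\in L^2(\mathcal N)$ are the vectors $x\xi_i$, so that
\begin{equation}\label{eq:col}
\|x\|_2^2=\sum_i\|x\xi_i\|^2,\qquad\|x\xi_i\|_1\le\|x\|_1,\qquad\|x\xi\|\le\|x\|_2\|\xi\|_\infty .
\end{equation}
The inclusion of the Fr\'echet space $H^\infty$ into the Banach space $q\mathcal M_0^n$ has closed graph, since both spaces embed continuously in $H$. Hence there is an integer $m\ge1$ such that
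\begin{equation}\label{eq:sob}
\|\xi\|_\infty\le C\|\xi\|_{(m)}\qquad\text{for all }\xi\in H^\infty .
\end{equation}

\subsection{The heat semigroup}

\begin{lemma}\label{l:nash}
The derivation $d$ is closable from $L^2(\mathcal M)$ to $L^2(\mathcal N)$. For $x\in\dom(d)$ and $\xi\in H^\infty$ we have $x\xi\in\dom(D)$ and $Dx\xi=d(x)\xi+xD\xi$. Moreover, there is a $\La_0\ge1$ such that for all $\La\ge\La_0$ and $x\in\dom(d)$,
\begin{align}
\|x\|_2^2&\le2\sum_i\|P_\La x\xi_i\|^2+4\La^{-2}\|d(x)\|_2^2\label{eq:poin}\\
&\le C_1\La^{2m}\|x\|_1^2+4\La^{-2}\|d(x)\|_2^2 .\label{eq:nash}
\end{align}
\end{lemma}
\begin{proof}
Suppose that $a_k\in\A$, and that $a_k\to x$ and $d(a_k)\to y$ in $L^2$. Both $\xi$ and $D\xi$ are bounded columns. By \eqref{eq:col} we get $a_k\xi\to x\xi$ and $Da_k\xi\to y\xi+xD\xi$. Since $D$ is closed, $x\xi\in\dom(D)$ and $Dx\xi=y\xi+xD\xi$. In particular $x=0$ forces $y=0$. This proves the first two claims.

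It follows that $\sum_i\|Dx\xi_i\|^2\le2\|d(x)\|_2^2+C\|x\|_2^2$. Since
\[
\|x\xi_i\|^2\le\|P_\La x\xi_i\|^2+\La^{-2}\|Dx\xi_i\|^2,
\]
we obtain \eqref{eq:poin} for large $\La$. Finally, \eqref{eq:sob} gives
\[
\|P_\La\xi\|^2\le\|P_\La\xi\|_\infty\|\xi\|_1\le C\La^m\|P_\La\xi\|\,\|\xi\|_1
\]
for all $\xi\in H$. Together with \eqref{eq:col} this gives \eqref{eq:nash}.
\end{proof}

\begin{prop}\label{p:spec}
For $\La\ge\La_0$, the spectral projection of $\Delta$ for $[0,\La^2/4)$ has rank at most $nN(\La)$. The standing assumptions of Section \ref{s:heat} hold, with $K_t\le Ct^{-m-p/2}$ for $t\le1$. If the triple is connected, then $\ker\Delta=\CC$.
\end{prop}
\begin{proof}
If the rank were larger, the image would contain an $x\neq0$ with $P_\La x\xi_i=0$ for all $i$. This contradicts \eqref{eq:poin}. So $\Delta$ has discrete spectrum. It commutes with the involution, so we may choose an orthonormal basis of selfadjoint eigenvectors $e_j$ with $e_0=1$.

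Let $x\in L^2(\mathcal M)$ with $\|x\|_1\le1$, and put $g(t)=\|T_t(x)\|_2^2$. This function is decreasing, and \eqref{eq:nash} gives
\[
g\le C_1\La^{2m}-2\La^{-2}g'.
\]
As long as $g\ge2C_1\La_0^{2m}$, we may choose $\La$ with $C_1\La^{2m}=g/2$. Then $-g'\ge c\,g^{1+1/m}$, that is, $(g^{-1/m})'\ge c/m$. Hence $g(t)\le Ct^{-m}$ for $t\le1$. By duality,
\[
\|T_t(y)\|\le Ct^{-m/2}\|y\|_2\qquad\text{for all } y\in L^2(\mathcal M).
\]
Taking $y=e_j$ and $t=(1+\lambda_j)^{-1}$ shows that $e_j\in\mathcal M$ and $\|e_j\|^2\le C(1+\lambda_j)^m$. By (D) and the first claim, at most $C(1+\lambda)^{p/2}$ eigenvalues lie below $\lambda$. The estimate on $K_t$ follows.

If $\lambda_j=0$, then $De_j\xi=e_jD\xi$ for $\xi$ in the core $H^\infty$, by Lemma \ref{l:nash}. So $e_j\in\A''$ commutes with $D$, which proves the last claim.
\end{proof}

Combining Proposition \ref{p:spec} with Theorem \ref{t:heat}, we obtain the main result of this section.

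\begin{thm}\label{t:main}
A connected unital spectral triple satisfying \textup{(D)}, \textup{(F)} and \textup{(O)} is a matrix spectral metric space. For small $\ep$ we have
\[
R(\ep)\le nN\big(C\ep^{-1}\log(1/\ep)\big).
\]
\end{thm}

To deduce Theorem \ref{t:A}, it remains to compare connectedness with condition (1) of that theorem.

\begin{lemma}\label{l:conn}
Suppose that \textup{(R)} holds as well. Then every $e\in\A''$ which commutes with $D$ belongs to $\A$.
\end{lemma}
\begin{proof}
Let $\mathcal I\subseteq\A$ be the two-sided $*$-ideal generated by the entries of $q$. Then $H^\infty$ is spanned by $H^\infty\mathcal I$. Applying $J^{-1}$, we see that it is also spanned by $\mathcal IH^\infty$. If $(u_\alpha)$ is an approximate unit for the closure of $\mathcal I$, it follows that $\|u_\alpha\xi_i-\xi_i\|_\infty\to0$ for all $i$. Hence $\|u_\alpha-1\|\to0$. So $\mathcal I$ contains an element which is invertible in $A$, and therefore $\mathcal I=\A$.

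The operator $Je^*J^{-1}$ lies in the weak closure of the right action, so it is right multiplication by some $y\in\mathcal M_0$. It preserves $H^\infty=q\,\mathcal C^n$, which shows that $\mathcal Iy\subseteq\mathcal C$. Thus $y\in\mathcal C=\A$ and $e=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ always hold. If $(1)$ holds, then the triple is connected by Lemma \ref{l:conn}, and Theorem \ref{t:main} gives $(3)$.
\end{proof}

\subsection{Theta deformations}
Let $M$ be a closed connected spin manifold with an isometric torus action. Its theta deformations satisfy Connes' axioms, \cite{CoDu02}, and are spectral metric spaces, \cite{Li05}. By Theorem \ref{t:A} they are matrix spectral metric spaces.

\subsection{The role of the first order condition}
Theorem \ref{t:main} fails without (O). Put $w_k=2^{2^k}$ and consider the group and length function
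\[
G=\bigoplus_{k\ge1}\mathbb Z/w_k^4\mathbb Z,\qquad\ell(g)=\max\{w_k\mid g_k\ne0\},\qquad \ell(0)=0.
\]
Let $D$ be multiplication by $\ell$ on $\ell^2(G)$, and let $\A=H^\infty$ act by convolution. We have $N(\La)\le\La^8$, and (F) holds with $n=1$ and $q=1$. The triple is connected because $\ker D=\CC\delta_0$.

Let $p_k\in\A$ be the projection which averages over the $k$-th summand. On each coset of this summand, $\ell$ is constant except at one point, where it differs by at most $w_k$. Hence $L(p_k)\le w_k\cdot w_k^{-2}\to0$, while $\operatorname{dist}(p_k,\CC)=1/2$. So the state space has infinite diameter.

\section{Metric dimension and spectral dimension}
In this section we assume (D), (F), (O), (R) and (S), and keep the notation of Section \ref{s:man}. Our aim is a Bernstein inequality for the coordinates of eigenvectors of $D$.

Write $(\zeta\,|\,\xi)\in\mathcal C=\A$ for the Hermitian product on $H^\infty$. The algebra of module endomorphisms $\mathcal E=qM_n(\mathcal C)q$ contains $\A$ and $d(\A)$. For $x\in\mathcal E$ put
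\[
|x|_k=\Big(\sum_i\|x\xi_i\|_{(k)}^2\Big)^{1/2},\qquad x_{ij}=(\xi_i\,|\,x\xi_j)\in\A .
\]
For $a\in\A$, the number $|a|_k$ refers to the left action. Since $J$ preserves the Sobolev norms,
\begin{equation}\label{eq:right}
|a^*|_k^2=\sum_l\|(J\xi_l)a\|_{(k)}^2 .
\end{equation}
In the next lemma, the constants implicit in $\lesssim$ and $\approx$ may depend on $k$.

\begin{lemma}\label{l:tame}
For $a\in\A$ and $x,y\in\mathcal E$ the following holds:
\begin{enumerate}
\item $|a|_{k+1}\approx|a|_k+|d(a)|_k$;
\item $|x^*|_k\approx|x|_k\approx\max_{i,j}|x_{ij}|_k$;
\item $|xy|_k\lesssim\sum_{\alpha+\beta\le k+m}|x|_\alpha|y|_\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (R) and (S), right multiplications are bounded for each Sobolev norm. Expanding a fixed $\zeta\in H^\infty$ as $\sum_i\xi_i(\xi_i\,|\,\zeta)$, we get
\begin{equation}\label{eq:fixed}
\|x\zeta\|_{(k)}\lesssim|x|_k .
\end{equation}
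Now (1) follows from the identity $Da\xi_i=d(a)\xi_i+aD\xi_i$.

We have $x\xi_j=\sum_i\xi_ix_{ij}=\sum_iJx_{ij}^*J^{-1}\xi_i$, so \eqref{eq:fixed} gives $|x|_k\lesssim\max|x_{ij}^*|_k$. Conversely, $(J\xi_l)x_{ij}$ is the image of $x\xi_j$ under the endomorphism $(J\xi_l)(\xi_i\,|\,\cdot\,)$. So (S) and \eqref{eq:right} give the reverse estimate, and
\begin{equation}\label{eq:entries}
|x|_k\approx\max_{i,j}|x_{ij}^*|_k .
\end{equation}

We show by induction that the involution on $\mathcal E$ is bounded for $|\cdot|_k$. For $k=0$ this holds because $\omega$ is a trace. If it holds on $\mathcal E$ for $k$, then it holds on $\A$ for $k+1$ by (1), and then on $\mathcal E$ for $k+1$ by \eqref{eq:entries}. This proves (2).

The same induction proves (3). For $k=0$ we have $|xy|_0\le\|x\|\,|y|_0\lesssim|x|_m|y|_0$ by \eqref{eq:sob}. The estimate on $\mathcal E$ for $k$ gives the estimate on $\A$ for $k+1$, by (1) and the Leibniz rule. It then extends to $\mathcal E$ by (2).
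\end{proof}

\begin{prop}\label{p:bern}
For each $\eta>0$ there is a constant $C$ with the following property. If $\La\ge1$, $\zeta\in P_\La H$ and $a_i=(\xi_i\,|\,\zeta)$, then
\[
\max_iL(a_i)\le C\La^{1+\eta}\max_i\|a_i\| .
\]
\end{prop}
\begin{proof}
Assume that $\|\zeta\|=1$. Since $\sum_i\tau(a_i^*a_i)=1$, we have $\max_i\|a_i\|\ge c$. It therefore suffices to show that $L(a)\le C\La^{1+\eta}(1+\|a\|)$ for each $a=a_i$.

By \eqref{eq:right}, (S) and Lemma \ref{l:tame}(2), we have $|a|_k,|a^*|_k\le C_k\La^k$. Fix an integer $r\ge1$, and let $w$ be a product of at most $2r$ factors from $\{a,a^*,d(a),d(a^*)\}$. Lemma \ref{l:tame} gives
\[
|w|_k\le C_k\La^{k+\kappa},
\]
where $\kappa$ depends on $r$ but not on $k$. Put $\La'=\La^{1+\eta/2}$. For a sufficiently large fixed $k$ we get
\[
\|(1-P_{\La'})w\xi_l\|_{(m)}\le(\La')^{-k}|w|_{k+m}\le C.
\]
Hence
\begin{equation}\label{eq:band}
\|w\xi_l\|_{(j)}\le(2\La')^j\|w\xi_l\|+C\qquad\text{for }1\le j\le m .
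\end{equation}

Let $b\in\{a,a^*\}$, and suppose that $w$ has fewer than $2r$ factors. Applying \eqref{eq:band} to $w$ and to $bw$ gives
\[
\|d(b)w\xi_l\|\le\|Dbw\xi_l\|+\|a\|\,\|Dw\xi_l\|\le C\La'(1+\|a\|)\big(\|w\xi_l\|+1\big).
\]
By iteration, $z=(d(a^*)d(a))^r$ satisfies $\|z\xi_l\|\le C\big(\La'(1+\|a\|)\big)^{2r}$. Now \eqref{eq:sob} and \eqref{eq:band} give
\[
L(a)^{2r}=\|z\|\le C\sum_l\|z\xi_l\|_{(m)}\le C(\La')^m\big(\La'(1+\|a\|)\big)^{2r}.
\]
It remains to choose $r$ with $(1+\eta/2)(1+m/2r)\le1+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
The upper bound is part of Theorem \ref{t:main}. Let $(\iota,\Phi)$ be a matricial $\ep$-approximation whose rank is less than $N(\La)/n$, where $\La\ge1$. By counting dimensions, there is a non-zero $\zeta\in P_\La H$ with $\Phi(a_i)=0$ for all $i$. Then $\|a_i\|\le\ep L(a_i)$ for all $i$, and Proposition \ref{p:bern} gives $C\ep\La^{1+\eta}\ge1$. This is impossible for $\La=c\,\ep^{-1+\eta}$ with $c$ small, which proves the lower bound. The equality of dimensions follows by letting $\eta\to0$.
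\end{proof}

\section{Kasparov products of spectral metric spaces}\label{s:kas}
An unbounded Kasparov module $(\A,E,S)$ over a unital $C^*$-algebra $B$ consists of a countably generated Hilbert $B$-module $E$, a selfadjoint regular operator $S$ with compact resolvent, and a unital $*$-algebra $\A$ of adjointable operators which preserve $\dom(S)$ and have bounded commutators with $S$. For $B=\CC$ this is a unital spectral triple.

\subsection{Metric Kasparov modules}

\begin{dfn}\label{d:metric}
We call $(\A,E,S)$ \emph{metric} when for every $\ep>0$ there are a finite set $X\subseteq E$ and a constant $C_\ep$ such that
\begin{equation}\label{eq:ehr}
\|x\|\le\ep\,\|[S,x]\|+C_\ep\max_{e,f\in X}\|\inn{e,xf}\|
\end{equation}
for all $s$ and $x\in M_s(\A)$. Here $\inn{e,xf}\in M_s(B)$ is formed entrywise.
\end{dfn}

A small perturbation of $X$ adds a small multiple of $\|x\|$ to the right hand side, and this term can be absorbed on the left. So $X$ may be chosen inside any set with dense span. In particular, for a spectral triple the last term of \eqref{eq:ehr} may be replaced by $C_\ep\|P_\La xP_\La\|$, with $\La$ depending on $\ep$.

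In the next proof we use that the completely bounded norm of a functional on an operator space equals its norm.

\begin{prop}\label{p:equiv}
Every matrix spectral metric space is metric. Every connected metric spectral triple is a matrix spectral metric space.
\end{prop}
\begin{proof}
A matricial $\ep$-approximation gives $\|x\|\le\ep L(x)+C\max_j\|f_j(x)\|$ for finitely many $f_j\in A^*$. Each $f_j$ is the weak-$*$ limit of a bounded net of finite sums of vector functionals. The convergence is uniform on the totally bounded set
\[
K=\{a\in\A\mid\|a\|\le1,\ L(a)\le1\}.
\]
Given $\delta>0$, we can thus find finite sums of vector functionals $g_j$ with
\[
\|f_j(x)-g_j(x)\|\le\delta\big(\|x\|+L(x)\big)\qquad\text{for all }x\in M_s(\A).
\]
Taking $\delta$ small proves the first claim.

Suppose now that the triple is connected and metric. We proceed in three steps.

\medskip
\emph{Finite diameter.} The set $K$ is totally bounded by \eqref{eq:ehr}. Fix a state $\varphi$ on $A$. Suppose that $\varphi(a_k)=0$, $\|a_k\|=1$ and $L(a_k)\to0$. Then a subsequence converges to a non-scalar element of $A$ which commutes with $D$, a contradiction. So $\|a-\varphi(a)\|\le CL(a)$ on $\A$. Every bounded functional $f$ with $f(1)=0$ therefore satisfies $\|f(x)\|\le C\|f\|L(x)$ on all matrices. Applying \eqref{eq:ehr} to $x-\varphi(x)$, we find a constant $r$ with
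\[
\|x-\varphi(x)\|\le rL(x)\qquad\text{for all }x\in M_s(\A).
\]

\emph{Compressions detect positivity.} Let $\delta,b>0$. We claim that for large $\La$, every selfadjoint $x\in M_s(\A)$ with $\|x\|+L(x)\le b$ and $P_\La xP_\La\ge0$ satisfies $x\ge-\delta$.

Choose a smooth function $g$ which is $0$ on $[0,\infty)$ and $1$ on $(-\infty,-\delta]$. Choose polynomials $g_k$ converging to $g$ in $C^2[-b,b]$. The commutator estimate for $C^2$ functions gives $L(g_k(x))\le C_2$, uniformly in $k$ and $x$. By \eqref{eq:ehr} there are a spectral projection $P=P_{\La_1}$ and a constant $C_3$ such that
\[
\|g_k(x)\|\le\tfrac14+C_3\|Pg_k(x)P\| .
\]
Fix $k$ such that $\gamma=\sup_{[-b,b]}|g-g_k|$ satisfies $(1+C_3)\gamma\le1/4$. For each fixed $j$ we have
\[
\|(1-P_\La)x^jP\|\le\La^{-1}\|Dx^jP\|=O(\La^{-1}),
\]
uniformly in $s$ and $x$.By induction on $j$, it follows that $x^jP=(P_\La xP_\La)^jP+O(\La^{-1})$. Since $P_\La xP_\La\ge0$, we get $\|Pg_k(x)P\|\le\gamma+O(\La^{-1})$. Thus $\|g(x)\|\le\frac12+O(\La^{-1})$. For large $\La$ this is less than $1$, which proves the claim.

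\medskip
\emph{Construction of the approximation.} Given $\delta>0$, choose $\La$ as above for $b=1+(r+1)/\delta$. Define an injective, unital and $*$-preserving map by
\[
\Gamma(a)=P_\La aP_\La\oplus\begin{pmatrix}\varphi(a)&\delta\,d(a)\\-\delta\,d(a)&\varphi(a)\end{pmatrix}\in\mathbb L(P_\La H)\oplus M_2(\mathbb L(H)).
\]
Suppose that $y\in M_s(\A)$ and $\Gamma(y)\ge0$. We show that $y+\delta\varphi(y)\ge0$. Adding a small positive scalar, we may assume that $\varphi(y)$ is invertible. The element $x=\varphi(y)^{-1/2}y\,\varphi(y)^{-1/2}$ satisfies
\[
P_\La xP_\La\ge0,\qquad L(x)\le1/\delta,\qquad\|x\|\le1+r/\delta .
\]
Hence $x\ge-\delta$, as required.

So the map $\Gamma(a)\mapsto(a+\delta\varphi(a))/(1+\delta)$ is ucp. By Arveson's theorem it extends to a ucp map $\Psi$ from the whole direct sum to $\mathbb L(H)$. The map
\[
\Phi(a)=\Psi\big(P_\La aP_\La\oplus\varphi(a)1\big)
\]
is ucp of finite rank, and
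\[
\|x-\Phi(x)\|\le\delta\|x-\varphi(x)\|+\delta L(x)\le(r+1)\delta L(x).\qedhere
\]
\end{proof}

\subsection{Internal products}
Let $(\A,E,S)$ be a module over $B$, and let $(\mathcal B,F,T)$ be a module over another $C^*$-algebra, where $B$ is the norm closure of $\mathcal B$. For $e\in E$, let $t_e:F\to E\otimes_BF$ be the operator $g\mapsto e\otimes g$.

\begin{dfn}\label{d:prod}
An unbounded Kasparov module $(\A,E\otimes_BF,U)$ is a \emph{product} of the two modules when the following holds.
\begin{enumerate}
\item There is a subset $E_0\subseteq E$ with dense span, with a sign $\kappa_e=\pm1$ attached to each $e\in E_0$. For $e\in E_0$, the operator $t_e$ maps $\dom(T)$ into $\dom(U)$, and $Ut_e-\kappa_et_eT$ extends to an adjointable operator $r_e$. For $e,f\in E_0$, the set $\inn{e,\A f}$ is contained in $\mathcal B$, and is zero when $\kappa_e\ne\kappa_f$.
\item We have $\|[S,x]\|\le C\big(\|[U,x]\|+\|x\|\big)$ for all $x\in M_s(\A)$.
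\end{enumerate}
\end{dfn}

Condition (1) is Kucerovsky's connection condition, \cite{Kuc97}, for a smooth family of homogeneous vectors. Condition (2) is automatic for the usual product $U=S\otimes1+\gamma_E\otimes_\nabla T$ of even modules, see \cite{Mes14}. Indeed, $[S,x]\otimes1$ is then the average of $[U,x]$ and its conjugate by $1\otimes\gamma_F$, just as for the external product in \cite{Kaa24}.

\begin{thm}\label{t:prod}
A product of two metric Kasparov modules is metric.
\end{thm}
\begin{proof}
Since $B$ acts faithfully on $F$, the norm of $x\in M_s(\A)$ is the same on $E$ and on $E\otimes_BF$. Put $\nu(x)=\|[U,x]\|+\|x\|$ and let $0<\ep<1/4$. By Definition \ref{d:prod}(2), there is a finite set $X\subseteq E_0$ such that
\[
\|x\|\le\ep\,\nu(x)+C_1\max_{e,f\in X}\|\inn{e,xf}\|.
\]
For $e,f\in X$ with $\kappa_e=\kappa_f$ we have $\inn{e,xf}=t_e^*xt_f\in M_s(\mathcal B)$ and
\[
[T,t_e^*xt_f]=\kappa_e\big(t_e^*[U,x]t_f-r_e^*xt_f+t_e^*xr_f\big).
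\]
The norm of this commutator is at most $C_2\nu(x)$. Apply \eqref{eq:ehr} for $F$ with the constant $\ep/(C_1C_2)$. We obtain a finite set $Y\subseteq F$ such that
\[
\|x\|\le2\ep\,\nu(x)+C_3\max_{e,f\in X,\ g,h\in Y}\|\inn{e\otimes g,x(f\otimes h)}\| .
\]
Absorbing the term $2\ep\|x\|$ on the left finishes the proof.
\end{proof}

\subsection{Bundles of noncommutative manifolds}
Let a compact group $G$ act freely on a unital $C^*$-algebra $Q$, with fixed point algebra $B$. We use freeness in the following form, see \cite{BDH17}. For each finite dimensional unitary representation $V$ there are $e_1,\ldots,e_r\in(Q\otimes V)^G$ such that $\sum_ie_ie_i^*=1$ in $Q\otimes\mathbb L(V)$.

Let $(\mathcal F,H,D)$ be a connected unital spectral triple satisfying (D), (F) and (O). Suppose that $G$ is represented on $H$ by unitaries which commute with $D$ and normalize $\mathcal F$. The \emph{associated bundle} consists of
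\[
E=(Q\otimes H)^G,\qquad S=1\otimes D,
\]
together with any unital $*$-subalgebra $\A$ of the invariant part of the algebraic tensor product $Q\odot\mathcal F$. The eigenspaces of $S$ are finitely generated projective $B$-modules, so this is an unbounded Kasparov module. We have $[S,x]=(1\otimes d)(x)$.

\begin{prop}\label{p:bundle}
The associated bundle $(\A,E,S)$ is metric.
\end{prop}
\begin{proof}
Let $\ep>0$. By Theorem \ref{t:main} and Proposition \ref{p:equiv}, there are $\La$ and $C$ such that
\[
\|x\|\le\ep\|d(x)\|+C\|P_\La xP_\La\|\qquad\text{for all }x\in M_s(\mathcal F).
\]
Represent $Q$ faithfully and compress to finite dimensional subspaces. This shows that the same inequality holds on $M_s(Q\odot\mathcal F)$, with minimal tensor norms.

Choose $e_1,\ldots,e_r$ as above for $V=P_\La H$. For every invariant matrix $z$ over $Q\odot\mathbb L(H)$ we have
\[
\|P_\La zP_\La\|=\big\|(\inn{e_i,ze_j})_{i,j}\big\|\le\|z\|_{\mathbb L(E^s)} .
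\]
Since this holds for every $\La$, the minimal tensor norm of $z$ agrees with its norm on $E^s$. The two displayed formulae therefore give \eqref{eq:ehr} with $X=\{e_1,\ldots,e_r\}$.
\end{proof}

Theorem \ref{t:C} is now the combination of Proposition \ref{p:equiv}, Theorem \ref{t:prod} and Proposition \ref{p:bundle}.

\end{document}
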